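\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbarl}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\kb}{\overline{k}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\der}{0,\mathrm{der}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Confluent hypergeometric families]{Tannakian monodromy groups of confluent hypergeometric families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let the characters of a confluent hypergeometric sum move in a one-parameter family. We prove that, up to scalars, the Tannakian monodromy group does not depend on the point at which the sum is evaluated, provided the characteristic does not divide an explicit integer. We determine its derived identity component when the ordinary monodromy is almost simple and irreducible. In particular, Katz's $G_2$-sheaves at any $r$ distinct points have joint group $G_2^r$ in every odd characteristic. For each odd prime, an example shows that the hypothesis on the characteristic cannot be dropped from the general theorem.
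\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A hypergeometric sum over a finite field depends on a point and on a list of multiplicative characters. When the point varies, its distribution is governed by the monodromy group of a local system \cite{WeilII, ESDE}. When the characters vary, it is governed by the Tannakian monodromy group of a perverse sheaf \cite{CE}. There is one such group for each point, and the difficulty is to rule out that it shrinks at special points.

The basic example is the following. Let $k$ be a finite field of odd characteristic $p$, let $\psi$ be a non-trivial additive character, $\lambda_2$ the quadratic character and $g(\lambda_2)$ its Gauss sum. For $a\in k^*$ and multiplicative characters $\xi,\zeta$, consider
\[
g(\lambda_2)^{-7}\sum_{\substack{x_1\cdots x_7=ax_8\\ x_i\in k^*}}\psi(x_1+\dots+x_7-x_8)\,\xi\Big(\frac{x_2x_6}{x_3x_7}\Big)\zeta\Big(\frac{x_4x_6}{x_5x_7}\Big)\lambda_2(x_8).
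\]
Call $(\xi,\zeta)$ admissible if none of $\xi,\zeta,\xi\zeta$ equals $\lambda_2$. The sum is then the trace of a Frobenius conjugacy class $\theta_{a,\xi,\zeta}$ in the compact form $UG_2$ of $G_2$, see \cite{KatzG2}. Katz proved that for most $a$ the classes $\theta_{a,\chi,1}$ equidistribute as $\chi$ varies \cite[Thm.~25.1]{CE}. Zurbuchen removed the exceptional points in large characteristic.

\begin{theorem*}[\cite{Z}]
There is an ineffective constant $C$ such that, for $p>C$ and every $a\in k^*$, the classes $\theta_{a,\chi,1}$ equidistribute in $UG_2$ as $\chi$ runs over the characters of larger and larger extensions of $k$.
\end{theorem*}

We treat every one-parameter family of pairs $(\xi,\zeta)$ and any number of points at once, under an explicit condition on $p$.

\begin{theorem*}[Theorem \ref{THM_G2}, Corollary \ref{COR_Equi}]
Fix $r\geq1$ and integers $(u,v)\neq(0,0)$. Suppose that $p$ is odd and divides no non-zero number among
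\begin{equation}\label{EQ_Roots}
u,\quad v,\quad u+v,\quad u-v,\quad 2u+v,\quad u+2v.
\end{equation}
Let $a_1,\dots,a_r\in k^*$ be distinct, and let $\alpha,\beta$ be characters such that $(\alpha\chi^u,\beta\chi^v)$ is admissible for some $\chi$. As $\chi$ varies, the tuples $(\theta_{a_i,\alpha\chi^u,\beta\chi^v})_{i\leq r}$ equidistribute in $UG_2^r$ for $|k|\to\infty$, uniformly in $p,\psi,\alpha,\beta$ and the $a_i$.
\end{theorem*}

The family of Katz and Zurbuchen has $(u,v)=(1,0)$, so every odd $p$ is allowed for it.

This is a case of a theorem on arbitrary confluent hypergeometric families, a direction proposed in the introduction of \cite{Z}. Consider the hypergeometric sheaves $\CF_\chi$ of type $(n,m)$, $n>m$, with characters $\alpha_i\chi^{c_i}$ for $1\leq i\leq n+m$. Let $G(a)\subset \mathrm{GL}_n$ be the geometric Tannakian monodromy group at the point $a$. Definition \ref{DEF_Family} attaches to the exponents $c_i$ an integer $\Delta$ whose prime factors are at most $\max(n,\max|c_i-c_j|)$.

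\begin{theorem*}[Theorems \ref{THM_Comparison} and \ref{THM_Main}]
Suppose $p\nmid\Delta$. Up to conjugacy, the image of $G(a)$ in $\mathrm{PGL}_n$ is independent of $a\in\kb^*$. If the connected geometric monodromy group of $\CF_\chi$ is an almost simple irreducible group $G$ for almost all $\chi$, then $G(a)^{\der}=G$ for every $a$.
\end{theorem*}

Theorem \ref{THM_Main} also proves independence at several points. One might hope that $G(a)$ is constant in every characteristic. This is false.

\begin{theorem*}[Theorem \ref{THM_Counter}]
For every odd prime $p$ there is a family in characteristic $p$ with $n=\max|c_i-c_j|=p$ such that $G(a)^0$ is irreducible if and only if $a^2\neq-1$.
\end{theorem*}

Thus the sufficient condition $p>\max(n,\max|c_i-c_j|)$ is sharp. We do not decide whether a $G_2$-family can degenerate when $p$ divides a non-zero number in \eqref{EQ_Roots}.

As in \cite{Z}, which follows a suggestion in \cite[Rem.~25.8]{CE}, we start from the fact that moving $a$ amounts to rescaling $\psi$. In place of the uniformity theorem used there, we show that the rescaling can be undone by a change of variables near each point of a toric compactification. Such compactifications are the standard tool for non-degenerate sums \cite{DL}. Our sums are degenerate at infinity, and the main work is to treat the degenerate points. It follows that the invariant tensors of $G(a)$ form local systems in $a$, so that the monodromy of $\CF_\chi$ normalizes $G(a)$ up to scalars. Normality statements of this kind, at the generic point of a family of perverse sheaves on an abelian variety, are due to Lawrence and Sawin \cite{LS}; see also \cite{Liu}. The rest is group theory, including the Goursat--Kolchin--Ribet argument of \cite[1.8]{ESDE}.

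\begin{center}\textbf{Notation:}\end{center}
\begin{itemize}
\item $k$ is a finite field of characteristic $p$, with a non-trivial additive character $\psi$. We allow $p=2$ unless stated otherwise, and we enlarge $k$ when a point of $\kb$ has to be rational.
\item Sheaves have coefficients in $\Qbarl\cong\mathbb{C}$, where $\ell\neq p$. Cohomology is taken over $\kb$. The Artin--Schreier and Kummer sheaves are $\SL_\psi$ and $\SL_\chi$.
\item $\chi$ is a multiplicative character of a finite extension of $k$. Characters are identified along norm maps, and ``almost all'' means all but finitely many. We put $g(\chi)=\sum_{x\neq0}\chi(x)\psi(x)$.
\item $[a]$ is the translation $x\mapsto ax$ of $\Gm$.
\item $G^{\der}$ is the derived group of the identity component $G^0$ of $G$. For $G\subset\mathrm{GL}(V)$, the product of $G$ with the scalars is $\Gm G$.
\end{itemize}

\section{The hypergeometric complexes}
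We set up the families and collect the results of Katz that we use.

\begin{definition}\label{DEF_Family}
Let $n>m\geq0$, $N=n+m$ and $d=n-m$. Put $\epsilon_i=1$ for $i\leq n$ and $\epsilon_i=-1$ for $n<i\leq N$. A \emph{family} consists of integers $c_1,\dots,c_N$, not all equal, and characters $\alpha_1,\dots,\alpha_N$ of $k^*$, such that $(c_i,\alpha_i)\neq(c_j,\alpha_j)$ for $i\leq n<j$. A character $\chi$ is \emph{admissible} if $\alpha_i\chi^{c_i}\neq\alpha_j\chi^{c_j}$ for $i\leq n<j$. Put $e(c)=\sum_{c_i=c}\epsilon_i$ and
\[
\Delta:=\prod_{c_i>c_j}(c_i-c_j)\cdot\prod_{c:\ e(c)>d}\ \ \prod_{0\leq\nu<e(c)/d}\big(e(c)-\nu d\big).
\]
\end{definition}

Almost all $\chi$ are admissible. Fix a family and a Weil number $\gamma$ of weight $N-1$. On $\Gm^N$ define
\begin{gather*}
\pi(x)=\prod_i x_i^{\epsilon_i},\qquad \tau(x)=\prod_i x_i^{\epsilon_ic_i},\\
\SL=(\gamma^{-1})^{\deg}\otimes\SL_\psi\Big(\sum_i\epsilon_ix_i\Big)\otimes\bigotimes_i\SL_{\alpha_i}(x_i^{\epsilon_i}).
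\end{gather*}
Up to the constant twist, $\CF_\chi:=R^{N-1}\pi_!(\SL\otimes\tau^*\SL_\chi)$ is the hypergeometric sheaf of type $(n,m)$ with characters $\alpha_i\chi^{c_i}$.

\begin{theorem}[{\cite[8.4.2, 8.4.7, 8.5.4, 8.7.2]{ESDE}}]\label{THM_Katz}
For every $\chi$, the sheaf $\CF_\chi$ is lisse of rank $n$ on $\Gm$, and $R^i\pi_!(\SL\otimes\tau^*\SL_\chi)=0$ for $i\neq N-1$. If $\chi$ is admissible, then $\CF_\chi$ is pure of weight zero, and the following hold over $\kb$.
\begin{enumerate}
\item It is irreducible and is not isomorphic to $[a]^*\CF_\chi$ for any $a\neq1$.
\item It is tame at $0$, with characters $\alpha_i\chi^{c_i}$, $i\leq n$. At $\infty$ it is the sum of a tame part with characters $\alpha_j\chi^{c_j}$, $j>n$, and a part of rank $d$ and slope $1/d$.
\item Its dual is the translate by $(-1)^d$ of the hypergeometric sheaf with the same $\psi$ and the inverse characters.
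\end{enumerate}
\end{theorem}

For admissible $\chi$, let $M_\chi$ be the identity component of the geometric monodromy group of $\CF_\chi$. It is semisimple by purity. For $a\in k^*$ put
\[
K_a:=R\tau_!\big(\SL|_{\pi^{-1}(a)}\big)[N-1].
\]
For every $\chi$, the complex $R\Gamma_c(\Gm,K_a\otimes\SL_\chi)$ is the stalk $(\CF_\chi)_a$ placed in degree zero.

A perverse sheaf on $\Gm$ has non-negative Euler characteristic and is called \emph{negligible} if this is zero. The negligible geometric constituents of a perverse sheaf defined over $k$ are of the form $\SL_\chi[1]$, see \cite[Ch.~2]{CE}.

\begin{lemma}\label{LEM_Perverse}
Let $K$ be a complex on $\mathbb{G}_{m,k}$ with $H^i_c(\Gm,K\otimes\SL_\chi)=0$ for all $i\neq0$ and all $\chi$. Then $K$ is perverse and has no non-zero negligible quotient over $\kb$.
\end{lemma}
\begin{proof}
The compactly supported cohomology of a perverse sheaf on $\Gm$ lies in degrees $0$ and $1$. Hence $H^0_c$ is left exact, $H^1_c$ is right exact, and $H^i_c(K\otimes\SL_\chi)$ surjects onto $H^0_c({}^pH^i(K)\otimes\SL_\chi)$. A simple subobject of ${}^pH^i(K)$ has non-zero $H^0_c$ after some twist, so ${}^pH^i(K)=0$ for $i\neq0$. A quotient $\SL_\chi[1]$ would give $H^1_c(K\otimes\SL_{\overline\chi})\neq0$.
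\end{proof}

Thus $K_a$ is perverse, and it has weights $\leq0$ by \cite{WeilII}. We define $\SH_a$ to be its weight zero quotient $K_a/W$, where $W=W_{-1}K_a$.

\begin{lemma}
The sheaf $W$ is negligible and $\SH_a$ has no negligible constituent. For admissible $\chi$ we have $H^0_c(\Gm,\SH_a\otimes\SL_\chi)=(\CF_\chi)_a$.
\end{lemma}
\begin{proof}
The group $H^0_c(W\otimes\SL_\chi)$ has negative weights and embeds in $(\CF_\chi)_a$, so it vanishes. As the Euler characteristic is non-negative, $H^1_c(W\otimes\SL_\chi)$ vanishes too. This gives the first and the last claim. The sheaf $\SH_a$ is geometrically semisimple, so the remaining claim follows from Lemma \ref{LEM_Perverse}.
\end{proof}

We use the Tannakian formalism of \cite{GL} and \cite[Chs.~2--4]{CE}. The tensor product is the middle convolution, which agrees with the $!$-convolution modulo negligible sheaves, and the unit is the skyscraper sheaf $\delta_1$. An admissible $\chi$ is good for every $\SH_a$, because $(\CF_\chi)_a$ is pure \cite[Thm.~4.1]{CE}. Therefore $\omega_\chi=H^0_c(\Gm,-\otimes\SL_\chi)$ is a fiber functor on the category generated by the $\SH_a$. For a tuple $\ba=(a_1,\dots,a_r)$ we obtain the geometric Tannakian monodromy group
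\[
G(\ba)\subset\prod_i\mathrm{GL}\big((\CF_\chi)_{a_i}\big)
\]
of $\bigoplus\SH_{a_i}$. It is reductive, normal in the arithmetic group \cite[Thm.~6.1]{CE}, and independent of $\chi$ up to conjugacy.

We need two standard facts about perverse sheaves on $\mathbb{G}_{m,k}$ that are pure of weight zero and have no negligible constituent. In both, Frobenius is taken over all finite extensions of $k$.
\begin{itemize}
\item[(U)] The traces of Frobenius on $\omega_\chi$ for almost all $\chi$ determine such a sheaf geometrically. This follows from Plancherel's formula and the orthogonality relations for trace functions.
\item[(D)] Suppose the sheaf is geometrically irreducible. A polynomial identity satisfied by the characteristic polynomials of Frobenius on $\omega_\chi$ for almost all $\chi$ is satisfied by the characteristic polynomials of all elements of the arithmetic Tannakian group. Indeed, the Frobenius classes equidistribute on average in a maximal compact subgroup \cite[Ch.~4]{FFK}.
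\end{itemize}

\section{Rescaling the additive character}\label{SEC_Rescale}
In this section we work over $\kb$ and assume $p\nmid\Delta$. Let $l$ run over a non-empty finite set, whose elements we call \emph{blocks}. Fix signs $\eta_l=\pm1$ and elements $b_l,t\in\kb^*$. For each block take variables $x_l=(x_{l,1},\dots,x_{l,N})\in\Gm^N$. For an index $j=(l,i)$ write $\sigma_j=\eta_l\epsilon_i$ and $c_j=c_i$. Put
\[
Z=\Big\{x:\ \pi(x_l)=b_l\text{ for all }l,\ \ \prod_jx_j^{\sigma_jc_j}=t\Big\},\qquad f=\sum_j\sigma_jx_j .
\]

\begin{theorem}\label{THM_Lisse}
Let $\mathscr{K}$ be a tensor product of Kummer sheaves in the $x_j$, and let $\lambda$ be the coordinate of the second factor of $Z\times\Gm$. Then the sheaves $R^i\mathrm{pr}_{2!}(\SL_\psi(\lambda f)\otimes\mathscr{K})$ are lisse on $\Gm$.
\end{theorem}

The variety $Z$ is a torsor under the group $T$ defined by the same equations with $b_l=t=1$. This group is smooth, because the $c_i$ are not all congruent modulo $p$. Choose a smooth projective $T^0$-equivariant compactification $X$ of $Z$ on which all $x_j$ and $x_j/x_{j'}$ extend to morphisms to $\mathbb{P}^1$. Any sufficiently fine regular projective fan gives one.

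Let $z\in X(\kb)$. Let $O$ and $R$ be the henselian local rings of $X$ at $z$ and of $X\times\Gm$ at $(z,1)$. Write $\mathfrak{m}$ for the maximal ideal of $O$, and put $U=1+(\lambda-1)R$.

\begin{proposition}\label{PROP_Absorb}
There is $u\in T(R)$ with all $u_j\in U$ such that
\[
\sum_j\sigma_j(u_j-\lambda)x_j\in R.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{THM_Lisse}]
Since $X$ is proper, it suffices to show that the extension by zero of $\SL_\psi(\lambda f)\otimes\mathscr{K}$ is locally acyclic over $\Gm$ at each closed point $(z,\lambda_0)$. Multiplying all variables by $\lambda_0$ only changes $b_l$ and $t$, so we may take $\lambda_0=1$.

The element $u$ of Proposition \ref{PROP_Absorb} lies in $T^0(R)$. The map $(x,\lambda)\mapsto(ux,\lambda)$ is the identity modulo $\lambda-1$, so it defines an automorphism of $\mathrm{Spec}(R)$ over $\Gm$. It preserves the inverse image of $Z$. Artin--Schreier and Kummer torsors over $R$ are trivial, so it pulls $\SL_\psi(f)\otimes\mathscr{K}$ back to $\SL_\psi(\lambda f)\otimes\mathscr{K}$. The extension by zero of the first sheaf comes from $X$, and is therefore locally acyclic \cite[Th.~finitude, 2.16]{SGA45}.
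\end{proof}

We will use Hensel's lemma in the following form.

\begin{lemma}\label{LEM_Hensel}
Let $J$ be a finite set, $T'\subset\Gm^J$ a smooth subgroup, $y\in O^J$ and $u^0\in U^J$. Suppose that the linear form $\sum y_j(z)v_j$ is non-zero on $\mathrm{Lie}(T')$. Then there is $u\in U^J\cap u^0T'(R)$ with $\sum(u_j-\lambda)y_j=0$.
\end{lemma}
\begin{proof}
The equation $\sum(u_j^0w_j-\lambda)y_j=0$ in $w\in T'_R$ has the solution $w=1$ modulo $\lambda-1$, and it defines a smooth $R$-scheme near this solution. The solution lifts because $R$ is henselian.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP_Absorb}]
\emph{Step 1: the largest variables.} If all $x_j$ lie in $O$, take $u=1$. Otherwise there is a variable $s=x_{j_0}$ with $1/s\in\mathfrak{m}$ and $x_j/s\in O$ for all $j$. We apply Lemma \ref{LEM_Hensel} to $T$ and the functions $\sigma_jx_j/s$. This finishes the proof unless
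\[
(x_{l,i}/s)(z)=\beta_l+\beta c_i
\]
for some $\beta_l,\beta\in\kb$, which we now assume.

The product $\prod_i(x_{l,i}/s)^{\epsilon_i}=b_ls^{-d}$ is not a unit. Hence for each $l$ there is an exponent $c(l)\in\{c_1,\dots,c_N\}$ with $\beta_l=-\beta c(l)$. Put $c'_j=c_i-c(l)$ for $j=(l,i)$. Then $(x_j/s)(z)=\beta c_j'$, and $j=j_0$ shows $\beta\neq0$. Call $j$ \emph{large} if $c'_j\neq0$ and \emph{small} otherwise. Every block has a small index. Since $p\nmid\Delta$, the function $x_j/s$ is a unit exactly when $j$ is large.

Given the other equations of $Z$, the last one is equivalent to
\begin{equation}\label{EQ_Large}
\prod_{j\text{ large}}x_j^{\sigma_jc'_j}=t'
\end{equation}
for a constant $t'\in\kb^*$. As $s$ is not a unit, we obtain the equality of integers
\begin{equation}\label{EQ_Balanced}
\sum_{j\text{ large}}\sigma_jc'_j=0.
\end{equation}

\emph{Step 2: non-critical blocks.} Call a block \emph{critical} if its small variables do not lie in $O$ and the ratio of any two of them has value $1$ at $z$. Let $l$ be non-critical, and suppose that $u_j\in U$ is given for its large indices. We claim that there are $u_j\in U$ for its small indices such that
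\[
\pi(u_l)=1,\qquad\sum_{j\text{ small in }l}\sigma_j(u_j-\lambda)x_j\in R .
\]
Start with any solution $u^0$ of the first condition. If the small variables lie in $O$, we are done. Otherwise divide them by one that makes all the quotients regular. The values of the quotients at $z$ are not all equal, so Lemma \ref{LEM_Hensel} applies to the group $\prod_{j\text{ small in }l}w_j^{\sigma_j}=1$. This proves the claim.

Let $J$ be the set of indices that are large or belong to a critical block, and put $f'=\sum_{j\in J}\sigma_jx_j$. It remains to find $u_j\in U$ for $j\in J$ which preserve \eqref{EQ_Large} and the equations of the critical blocks, and which satisfy $f'(ux)-\lambda f'(x)\in R$. If no block is critical, then $u_j=\lambda$ works by \eqref{EQ_Balanced}.

\emph{Step 3: a normal form for $f'$.} Let $l$ be critical and put $e_l=e(c(l))$. For a small index $j$ of this block, the equation $\pi(x_l)=b_l$ shows that $x_j^{e_l}s^{d-e_l}$ is a unit. Both $x_j/s$ and $1/x_j$ lie in $\mathfrak{m}$, which forces $e_l>d$. In particular $p\nmid e_l$.

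Let $h$ be the least common denominator of the numbers $d/e_l$; it is prime to $p$. Each divisor $(d/e_l)\,\mathrm{div}(s)=\mathrm{div}(s/x_j)$ is integral, so $\mathrm{div}(s)$ is divisible by $h$. The ring $O$ is factorial and strictly henselian, hence $s=\varpi^{-h}$ for some $\varpi\in\mathfrak{m}$. Put $h_l=h(e_l-d)/e_l$, an integer with $0<h_l<h$. Write
\[
x_j=\varpi^{-h}y_j\quad(j\text{ large}),\qquad x_j=\varpi^{-h_l}y_j\quad(j\text{ small in a critical block }l).
\]
The $y_j$ are units. They satisfy $y_{j_0}=1$, equation \eqref{EQ_Large} and the equations of the critical blocks. Let $Y\subset\Gm^J$ be the smooth variety so defined. We get a map $(\varpi,y)\colon\mathrm{Spec}(O)\to\mathbb{A}^1\times Y$. It is enough to solve our problem on the henselization of $\mathbb{A}^1\times Y\times\Gm$ at $(0,y(z),1)$ and to pull the solution back. From now on $\varpi$ and $y$ are therefore coordinates on $\mathbb{A}^1\times Y$.

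Consider a function $\sum\sigma_jy_j$ on a hypersurface $\prod y_j^{\nu_j}=\text{const}$, with all $\nu_j$ prime to $p$. A point where $(\sigma_jy_j)$ is proportional to $(\nu_j)$ is a critical point. With respect to invariant vector fields, the Hessian there is a non-zero multiple of the form $\sum\nu_jv_jv_j'$ on the hyperplane $\sum\nu_jv_j=0$. Its radical is the intersection of this hyperplane with the line through $(1,\dots,1)$. We use this twice at $y(z)$.
\begin{itemize}
\item Take the small variables of a critical block, the large ones being fixed. Then $\nu_j=\sigma_j$ and $\sum\nu_j=\pm e_l$ is prime to $p$. The Hessian is non-degenerate.
\item Take the large variables. Then $\nu_j=\sigma_jc'_j$, and the radical is the line by \eqref{EQ_Balanced}. The Hessian is non-degenerate on the slice $y_{j_0}=1$.
\end{itemize}
By the Morse lemma with parameters, a function with non-degenerate Hessian is, in suitable \'etale coordinates, the sum of its critical value and a non-degenerate quadratic form. This holds in every characteristic, see \cite[Exp.~XV, 1.3]{SGA7}. We apply it first to the small variables of each critical block, with the large variables as parameters, and call the critical value $F_l$. We then apply it to $\sum_{j\text{ large}}\sigma_jy_j+\sum_l\varpi^{h-h_l}F_l$, with parameter $\varpi$. We obtain local coordinates $(\varpi,w_0,(w_l)_l)$, where $w_0$ and the $w_l$ are tuples, in which
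\begin{equation}\label{EQ_Normal}
f'=\phi(\varpi)+\varpi^{-h}Q_0(w_0)+\sum_{l\text{ critical}}\varpi^{-h_l}Q_l(w_l).
\end{equation}
Here $\varpi^h\phi$ is regular. Each $Q$ is a sum of products $ww'$ of distinct coordinates and, for odd $p$, possibly one square.

\emph{Step 4: the substitution.} By Lemma \ref{LEM_Order} below, either $\phi$ is regular, or $\phi=\xi^{-\nu}$ for a local parameter $\xi$ of $\mathbb{A}^1$ and a positive integer $\nu$ prime to $p$. In the first case put $\varpi'=\varpi$. In the second, let $\varpi'$ be the image of $\varpi$ under $\xi\mapsto\lambda^{-1/\nu}\xi$, where the root is $1$ at $\lambda=1$. In both cases $\varpi'/\varpi\equiv1$ modulo $\lambda-1$, and $\phi(\varpi')-\lambda\phi(\varpi)$ is regular.

Next rescale the coordinates $w$ by units congruent to $1$ so that $Q_0$ is multiplied by $\lambda(\varpi'/\varpi)^h$ and $Q_l$ by $\lambda(\varpi'/\varpi)^{h_l}$. By \eqref{EQ_Normal}, the combined substitution sends $f'$ to $\lambda f'$ plus a regular function. It multiplies each $x_j$, $j\in J$, by a unit $u_j\equiv1$ modulo $\lambda-1$, and it preserves the equations satisfied by these $x_j$. These $u_j$ are as required in Step 2.
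\end{proof}

The proof of the lemma used in Step 4 is a computation with Laurent series, given in Section \ref{SEC_Order}.

\begin{lemma}\label{LEM_Order}
If the function $\phi$ in \eqref{EQ_Normal} has a pole, then its order is prime to $p$.
\end{lemma}

\section{Invariant tensors and the comparison theorem}
Fix an admissible $\chi$ and a tuple $\ba\in(\kb^*)^r$, and put $\mathcal{V}=\bigoplus_i[a_i]^*\CF_\chi$. For $\kappa\in\kb^*$, the fiber functor $\omega_\chi$ realizes $G(\kappa\ba)$ as a subgroup of $\mathrm{GL}(\mathcal{V}_\kappa)$.

\begin{theorem}\label{THM_Comparison}
Suppose $p\nmid\Delta$. Transport in $\mathcal{V}$ along any \'etale path from $\kappa$ to $\kappa'$ in $\mathbb{G}_{m,\kb}$ carries $\Gm G(\kappa\ba)$ onto $\Gm G(\kappa'\ba)$. In particular:
\begin{enumerate}
\item the image of $G(a)$ in $\mathrm{PGL}_n$ is independent of $a$ up to conjugacy;
\item the geometric monodromy group of $\mathcal{V}$ normalizes $\Gm G(\ba)$.
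\end{enumerate}
\end{theorem}
\begin{proof}
A superscript $-$ denotes the objects built from $\overline\psi,\overline{\alpha}_i,-c_i,\overline\gamma$, and a superscript $+$ the original ones. Their Frobenius traces are complex conjugate. So $\CF_\chi^-$ is dual to $\CF_\chi$, and by (U) the sheaf $\SH_a^-$ is geometrically the Tannakian dual of $\SH_a$.

Let $\Gamma_\kappa\subset\mathrm{SL}(\mathcal{V}_\kappa\oplus\mathcal{V}^-_\kappa)$ be generated by $G(\kappa\ba)$ and the pairs of scalars $(z,z^{-1})$. Its image in $\mathrm{GL}(\mathcal{V}_\kappa)$ is $\Gm G(\kappa\ba)$. A reductive subgroup of a special linear group is the pointwise stabilizer of its invariant multilinear forms. It therefore suffices to show that transport preserves the spaces of such forms.

The tensor powers of $\mathcal{V}\oplus\mathcal{V}^-$ are direct sums of sheaves
\[
\mathcal{T}=\bigotimes_l[b_l]^*\CF_\chi^{\eta_l},\qquad b_l\in\{a_1,\dots,a_r\},\quad\eta_l=\pm1.
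\]
If $\sum\eta_l\neq0$, then $\mathcal{T}_\kappa$ has no non-zero invariant form. Assume $\sum\eta_l=0$, so that the scalars $(z,z^{-1})$ act trivially. Let $E=\{(\kappa,x):\pi(x_l)=\kappa b_l\text{ for all }l\}$. Let $\rho$ be its projection to $\kappa$, and $D$ the relative dimension. Put $\tau'=\prod\tau(x_l)^{\eta_l}$ and $\SL'=\boxtimes_l\SL^{\eta_l}$. By the K\"unneth formula, $\mathcal{T}=R^D\rho_!(\SL'\otimes\tau'^*\SL_\chi)$. Restriction to the closed subset $\tau'=1$ gives a morphism
\begin{equation}\label{EQ_Res}
\mathcal{T}\longrightarrow\mathcal{W}:=R^D\rho_!\big(\SL'|_{\tau'=1}\big).
\end{equation}

The sheaf $\mathcal{W}$ is lisse. Indeed, this can be checked after pullback along $\kappa=\lambda^d$. Multiplying all variables by $\lambda$ does not change $\tau'$, since $\sum\eta_l=0$. This substitution identifies the pullback with a sheaf as in Theorem \ref{THM_Lisse}.

We compute the stalk of \eqref{EQ_Res} at $\kappa$. Let $K$ be the $!$-convolution of the $K^{\eta_l}_{\kappa b_l}$, which is perverse by Lemma \ref{LEM_Perverse}. The stalk is the restriction map
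\[
H^0_c(\Gm,K\otimes\SL_\chi)\to\mathcal{H}^0(K)_1 .
\]
Let $\overline K$ be the middle convolution of the $\SH^{\eta_l}_{\kappa b_l}$. The natural map $K\to\overline K$ is surjective with negligible kernel. On $H^0_c$ it induces the isomorphism $\mathcal{T}_\kappa\cong\omega_\chi(\overline K)$ which gives the tensor structure of $\omega_\chi$. It is also an isomorphism on $\mathcal{H}^0$, because negligible sheaves are concentrated in degree $-1$. Now $\overline K$ is semisimple, and $\delta_1$ is the only simple perverse sheaf whose $\mathcal{H}^0$ has a non-zero stalk at $1$. Hence the stalk of \eqref{EQ_Res} is the projection of $\mathcal{T}_\kappa$ onto its $G(\kappa\ba)$-coinvariants.

The invariant forms on $\mathcal{T}_\kappa$ are thus the stalk of the lisse subsheaf $\mathcal{W}^\vee\subset\mathcal{T}^\vee$, and transport preserves them.
\end{proof}

\begin{lemma}\label{LEM_NotScalar}
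If $p\nmid\Delta$, then $G(a)$ does not consist of scalars.
\end{lemma}
\begin{proof}
Otherwise \eqref{EQ_Res} is an isomorphism for $\mathcal{T}=[a]^*(\CF_\chi\otimes\CF_\chi^-)$ and every admissible $\chi$. Since $\mathcal{W}$ does not involve $\chi$, the sheaf $\mathrm{End}(\CF_\chi)$ is then geometrically independent of $\chi$. Its characters at $0$ are the $\alpha_i\overline\alpha_j\chi^{c_i-c_j}$ with $i,j\leq n$, so $c_1=\dots=c_n$.

Let $j>n$. The inertia representation of $\mathrm{End}(\CF_\chi)$ at $\infty$ has the subquotient $\CF_\chi\otimes\SL_{\alpha_j\chi^{c_j}}^{-1}$. Up to a character of $p$-power order, the determinant of this sheaf is a Kummer sheaf. Its monodromy at $0$ shows that the Kummer character is $\alpha_1\cdots\alpha_n\alpha_j^{-n}\chi^{n(c_1-c_j)}$. The subquotients of a fixed representation have only finitely many determinants, so $c_j=c_1$. Thus all exponents are equal, contrary to Definition \ref{DEF_Family}.
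\end{proof}

\section{Determination of the Tannakian monodromy group}
We can now prove the main theorem.

\begin{theorem}\label{THM_Main}
Suppose $p\nmid\Delta$. Let $G\subset\mathrm{SL}_n$ be a connected, almost simple and irreducible subgroup.
\begin{enumerate}
\item If $M_\chi$ is conjugate to $G$ for one admissible $\chi$, then $M_\chi\subset G(a)$ for all $a\in\kb^*$.
\item If $M_\chi$ is conjugate to $G$ for almost all $\chi$, then $G(a)^{\der}$ is conjugate to $G$ for all $a\in\kb^*$.
\item In case (2), suppose also that every automorphism of $\mathrm{Lie}(G)$ takes the given representation to itself or to its dual. If $a_i/a_j\notin\{1,(-1)^d\}$ for $i\neq j$, then $G(a_1,\dots,a_r)^{\der}$ is conjugate to $G^r$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Put $V=(\CF_\chi)_a$ and $H=G(a)^{\der}$, and identify $G$ with $M_\chi\subset\mathrm{GL}(V)$. By Theorem \ref{THM_Comparison}, $G$ normalizes $\Gm G(a)$. Being connected, it centralizes the central torus of $\Gm G(a)^0$. This torus is therefore scalar, and $\Gm G(a)^0=\Gm H$.

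Suppose $H=1$. Then the image of $G(a)$ in $\mathrm{PGL}(V)$ is finite, hence centralized by $G$. Since $G$ has no non-trivial characters, it commutes with $G(a)$. By Schur's lemma this contradicts Lemma \ref{LEM_NotScalar}. So $H\neq1$.

The identity component of the normalizer of $H$ is the product of $H$ and its centralizer. It contains $G$, so it is irreducible. Hence $V=V_1\otimes V_2$, where $H$ acts irreducibly on $V_1$ and trivially on $V_2$, and $\mathfrak{g}=\mathrm{Lie}(G)$ lies in $\mathrm{Lie}(H)\oplus\mathfrak{sl}(V_2)$. If $\dim V_2>1$, then $V_1$ and $V_2$ are non-trivial irreducible $\mathfrak{g}$-modules. Both $\mathrm{End}(V_i)$ then contain the trivial and the adjoint representation, so $\dim\mathrm{End}_{\mathfrak g}(V)\geq2$, which is absurd. Therefore $\dim V_2=1$ and $G\subset H$.

(2) By (1) we have $G\subset H$, and $\SH_a$ is geometrically irreducible. The group $\Gm G$ has finite index $\nu$ in the normalizer of $G$. Let $C$ be the Zariski closure of the set of characteristic polynomials of elements of $\Gm G$. It has dimension $\mathrm{rank}(G)+1$. Frobenius at $a$ normalizes $M_\chi$, so for almost all $\chi$ the characteristic polynomial of its $\nu$-th power lies in $C$. By (D) the same holds for every element of $G(a)$, and hence for every element of $\Gm H$. Restricting to a maximal torus gives $\mathrm{rank}(H)\leq\mathrm{rank}(G)$.

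So $G$ is a connected reductive subgroup of maximal rank in $H$. By \cite{BdS} it is the identity component of the centralizer in $H$ of its own center. This center is scalar, so $G=H$.

(3) The Lie algebra $\mathfrak{h}$ of $G(\ba)^{\der}$ lies in $\mathfrak{g}^r$ and surjects onto each factor. By Ribet's lemma (see \cite[1.8]{ESDE}) it suffices to treat $r=2$. Suppose $\mathfrak{h}\neq\mathfrak{g}^2$. Then $\mathfrak{h}$ is the graph of an isomorphism. Put $V_i=(\CF_\chi)_{a_i}$. By hypothesis one of $\mathrm{Hom}_{\mathfrak h}(V_1,V_2)$ and $\mathrm{Hom}_{\mathfrak h}(V_1^\vee,V_2)$ is a line. The geometric monodromy normalizes $\mathfrak{h}$ by Theorem \ref{THM_Comparison}, so it preserves this line. Hence there is a lisse sheaf $\mathcal{N}$ of rank one on $\mathbb{G}_{m,\kb}$ with
\[
[a_2]^*\CF_\chi\cong\mathcal{N}\otimes[a_1]^*\CF_\chi\qquad\text{or}\qquad[a_2]^*\CF_\chi\cong\mathcal{N}\otimes[a_1]^*\CF_\chi^\vee .
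\]
If $(n,m)=(2,1)$, the non-trivial characters of wild inertia at $\infty$ on $\mathrm{End}([a_i]^*\CF_\chi)$ are $\SL_\psi(\pm a_ix)$. So $a_1=\pm a_2$, which is excluded as $d=1$.

In all other cases more than half of the slopes of $\CF_\chi$ at $\infty$ are less than $1$. The slope of $\mathcal{N}$ is an integer, so it is zero. The sheaf $\mathcal{N}$ is also tame at $0$. By Theorem \ref{THM_Katz}(3), $\CF_\chi$ is then the translate by $a_1/a_2$ or by $(-1)^da_1/a_2$ of a hypergeometric sheaf with the same $\psi$. By Theorem \ref{THM_Katz}(2) this sheaf has the same characters as $\CF_\chi$, so it is $\CF_\chi$. This contradicts Theorem \ref{THM_Katz}(1).
\end{proof}

We specialize to $G_2$. Let $p$ be odd and $(u,v)\neq(0,0)$, and put $\xi=\alpha\chi^u$ and $\zeta=\beta\chi^v$. Assume that $(\xi,\zeta)$ is admissible for some $\chi$. Consider the family of type $(7,1)$ with characters
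\[
1,\ \xi,\ \overline\xi,\ \zeta,\ \overline\zeta,\ \xi\zeta,\ \overline{\xi\zeta}\ ;\ \lambda_2
\]
and with $\gamma=(-g(\lambda_2))^7$. The trace function of $\CF_\chi$ is the sum in the introduction.

\begin{theorem}\label{THM_G2}
Suppose that the odd prime $p$ divides no non-zero number in \eqref{EQ_Roots}. For all distinct $a_1,\dots,a_r\in k^*$, the geometric and the arithmetic Tannakian monodromy group of $\SH_{a_1}\oplus\dots\oplus\SH_{a_r}$ are both $G_2^r$.
\end{theorem}
\begin{proof}
Up to sign and a factor $2$, the non-zero differences of the exponents occur in \eqref{EQ_Roots}. Moreover $e(c)\leq6=d$ for all $c$. Hence $p\nmid\Delta$. By \cite[Thms.~6.1 and 9.1]{KatzG2}, the geometric monodromy group of $\CF_\chi$ is $G_2$ for all but finitely many admissible pairs $(\xi,\zeta)$. Since $d$ is even and $G_2$ has no outer automorphism, Theorem \ref{THM_Main} gives $G(\ba)^{\der}=G_2^r$. It remains to show that the arithmetic group of each $\SH_a$ is $G_2$.

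The normalizer of $G_2$ in $\mathrm{GL}_7$ is $\Gm\times G_2$. The substitution $x\mapsto-x$ shows that $\CF_\chi$ has real traces, so it is arithmetically self-dual. By \cite[8.12.2]{ESDE}, Frobenius acts on its determinant, before the twist by $\gamma$, as $-|k|^{24}g(\lambda_2)=\gamma^7$. So $\det\CF_\chi$ is trivial. A scalar whose square and seventh power are $1$ is trivial, hence for almost all $\chi$ the Frobenius elements of $\CF_\chi$ lie in $G_2$. In particular they have the eigenvalue $1$.

The arithmetic group of $\SH_a$ contains and normalizes $G_2$, so it is the product of $G_2$ and a group of scalars. By (D) each of its elements has the eigenvalue $1$. The group of scalars is therefore trivial.
\end{proof}

\begin{corollary}\label{COR_Equi}
Fix $u,v,r$. Take any sequence of data $(k,\psi,\alpha,\beta,\ba)$ as in Theorem \ref{THM_G2} with $|k|\to\infty$. As $\chi$ runs over the admissible characters of $k^*$, the tuples $(\theta_{a_i,\alpha\chi^u,\beta\chi^v})_{i\leq r}$ equidistribute for the Haar measure in the space of conjugacy classes of $UG_2^r$. The same holds for the tuples $(\theta_{a_i,\xi,\zeta})_{i\leq r}$ as $(\xi,\zeta)$ runs over all admissible pairs, along any sequence of fields of odd characteristic with $|k|\to\infty$.
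\end{corollary}
\begin{proof}
By \cite[Thm.~28.1]{CE}, Frobenius classes equidistribute along a sequence of semisimple perverse sheaves of weight zero over growing fields if their geometric and arithmetic groups all equal one fixed linear group, and their generic ranks and numbers of bad characters are bounded. The first condition is Theorem \ref{THM_G2}. At most $|u|+|v|+|u+v|$ characters are not admissible. The stalks of $K_a$ are the cohomology of exponential sums on subvarieties of $\Gm^8$ of bounded degree, so their dimensions are bounded in terms of $u,v$ by \cite[Thm.~12]{Betti}. This proves the first claim.

For the second take $(u,v)=(1,0)$, $\alpha=1$ and $\beta=\zeta\neq\lambda_2$. The convergence is uniform in $\zeta$, since it holds along every sequence, and we average over $\zeta$.
\end{proof}

For Kloosterman sums, the trivial character alone is enough to find the group.

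\begin{corollary}
Let $m=0$, all $\alpha_i=1$ and $c_1\leq\dots\leq c_n$. Suppose that $p$ is odd and divides no non-zero difference $c_i-c_j$. For every $a$, the group $G(a)^{\der}$ is $\mathrm{Sp}_n$ if $n$ is even and $c_i+c_{n+1-i}$ is independent of $i$. It is $\mathrm{SL}_n$ otherwise.
\end{corollary}
\begin{proof}
Here $e(c)<d$ for all $c$, so $p\nmid\Delta$. By \cite[Thm.~11.1]{GKM}, $M_1$ is $\mathrm{SL}_n$ for odd $n$ and $\mathrm{Sp}_n$ for even $n$. By Theorem \ref{THM_Main}(1) we may assume that $n\geq4$ is even, and then $G(a)^{\der}$ is $\mathrm{Sp}_n$ or $\mathrm{SL}_n$.

If it is $\mathrm{Sp}_n$, then by Theorem \ref{THM_Comparison} the monodromy of every $\CF_\chi$ consists of symplectic similitudes. The characters at $0$, for $\chi$ of large order, show that $c_i+c_{n+1-i}$ is constant. Conversely, suppose that this sum is constant. By Theorem \ref{THM_Katz}, each $\CF_\chi$ is self-dual up to a twist of rank one. So the eigenvalues of each Frobenius element are permuted by a map $x\mapsto z/x$. By (D) the same is true on $G(a)$, which excludes $\mathrm{SL}_n$.
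\end{proof}

\section{A family with exceptional points}
Let $p$ be odd, $A=(p-1)/2$ and $B=(p+1)/2$. Let $k\supset\mathbb{F}_{p^2}$, and let $\psi$ come from $\mathbb{F}_p$ by the trace. Consider the family of type $(p,B)$ whose first $p$ characters are the $\rho$ with $\rho^A=1$ and the $\rho\chi^p$ with $\rho^B=1$, and whose last $B$ characters are the $\rho\chi$ with $\rho^B=1$. Its exponents are $0$, $p$ and $1$.

\begin{theorem}\label{THM_Counter}
For this family, $G(a)^0$ is irreducible if $a^2\neq-1$, and $G(a)$ is reducible if $a^2=-1$.
\end{theorem}
\begin{proof}
Choose $b$ with $(b/A)^A=a$, so that $a^2=b^{p-1}$. By the Hasse--Davenport product formula, the trace of Frobenius on $(\CF_\chi)_a$ is, up to a constant twist independent of $\chi$,
\[
\sum_{z^A(x_1/x_2)^B=a}\psi(Az+Bx_1-Bx_2)\,\chi(x_1^{pB}x_2^{-B}).
\]
Since $A$ and $B$ are coprime, we can write uniquely $z=(b/A)x^B$ and $x_1/x_2=x^{-A}$. For $\chi^{B(p-1)}\neq1$, summing over $x_2$ gives
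\[
g(\chi^{B(p-1)})\sum_{P(x)\neq0}\psi(bx^B)\,\chi(P(x))^{-AB},\qquad P(x)=x(1-x^A)^2=x-2x^B+x^p .
\]
As $P'=1-x^A$, the sheaf $\mathcal{G}=P_*\SL_\psi(bx^B)$ is lisse on $\Gm$. The Euler characteristic of $\mathcal{G}[1]$ is $A+B=p$. By (U), $\SH_a$ is geometrically the convolution of an object of dimension one with the direct image of $\mathcal{G}[1]$ under $t\mapsto t^{-AB}$. The first factor does not change the group modulo scalars, and the direct image replaces the group by a subgroup of finite index \cite[Thm.~8.1]{CE}. It is therefore enough to prove both claims for $\mathcal{G}[1]$.

Suppose $b^{p-1}=-1$. Then $\SL_\psi(bx^p)\cong\SL_\psi(-bx)$, so $\SL_\psi(bx^B)\cong P^*\SL_\psi(-bt/2)$. Hence $\mathcal{G}[1]$ has the direct summand $\SL_\psi(-bt/2)[1]$, which has dimension one.

Suppose $b^{p-1}\neq-1$. We have $P(w^2)=(w-w^p)^2$. So the pullback of $\mathcal{G}$ under squaring is the direct image of $\SL_\psi(bw^{p+1})$ under the Galois covering $w\mapsto w-w^p$. Translation by $c\in\mathbb{F}_p^*$ multiplies $\SL_\psi(bw^{p+1})$ geometrically by $\SL_\psi(c(b+b^{1/p})w)$, which is non-trivial. By Mackey's criterion $\mathcal{G}$ is geometrically irreducible.

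If $\mathcal{G}$ is isomorphic to its translate by an element of $\kb^*$ of order $\nu$, then it descends along $t\mapsto t^\nu$. So $\nu$ divides the Euler characteristic $p$, and $\nu=1$. An irreducible object that is not isomorphic to a non-trivial translate stays irreducible under the identity component of its group \cite[Cor.~8.3]{CE}.
\end{proof}

\section{The order of the critical value}\label{SEC_Order}
We prove Lemma \ref{LEM_Order}, with the notation of Section \ref{SEC_Rescale}. Let $|\cdot|$ be the absolute value of $\kb((\varpi))$, and write $\mathrm{O}(y)$ for an element of absolute value at most $|y|$. Restrict the $x_j$, $j\in J$, to the section $w=0$ of \eqref{EQ_Normal}. They become Laurent series, and $\phi=\sum_{j\in J}\sigma_jx_j$.

This section is a critical point of $f'$ subject to \eqref{EQ_Large}, the equations of the critical blocks, and $x_{j_0}=s$. So there are Lagrange multipliers $\Lambda,\Lambda_l,\mu\in\kb((\varpi))$, with $\Lambda_l=0$ for non-critical $l$, such that
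\begin{equation}\label{EQ_Lagrange}
\sigma_jx_j=\sigma_j(\Lambda_l+\Lambda c'_j)+\mu\,\delta_{j,j_0}\qquad\text{for }j=(l,i)\in J.
\end{equation}
Multiply \eqref{EQ_Lagrange} by $\mathrm{d}x_j/x_j$ and sum over $j$. The constraints give
\[
\mathrm{d}\phi=\mu\,\mathrm{d}s/s=-h\mu\,\mathrm{d}\varpi/\varpi .
\]
Summing \eqref{EQ_Lagrange} itself and using \eqref{EQ_Balanced} gives
\begin{equation}\label{EQ_Phi}
\phi=(n-m)\sum_{l\text{ critical}}\eta_l\Lambda_l+\mu .
\end{equation}

Assume that $\phi$ has a pole of order divisible by $p$. Its leading term then has derivative zero, so $|\mu|<|\phi|\leq|s|$. For critical $l$, the multiplier $\Lambda_l$ equals each small variable of the block, so $|\Lambda_l|<|s|$. Equation \eqref{EQ_Lagrange} for $j_0$ now gives $|\Lambda|=|s|$. Since $p\nmid h$, we can write $\Lambda=\xi^{-h}$ for a uniformizer $\xi$.

Fix a critical block $l$ and put $y=\Lambda_l/\Lambda$, so $|y|<1$. Inserting \eqref{EQ_Lagrange} into $\pi(x_l)=b_l$ yields
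\[
b_l^{-1}\,y^{e_l}\prod_{(l,i)\text{ large}}(y+c'_{l,i})^{\epsilon_i}=\xi^{hd}\big(1+\mathrm{O}(\mu/s)\big).
\]
As $p\nmid e_l$, the left side is $E_l(y)^{e_l}$ for a power series $E_l$ over $\kb$ with a simple zero at the origin. After multiplying $E_l$ by a root of unity we have $E_l(y)=\xi^{hd/e_l}+\mathrm{O}(\mu/s)$. Applying the inverse power series gives
\[
\Lambda_l=\xi^{-h}E_l^{-1}(\xi^{hd/e_l})+\mathrm{O}(\mu).
\]
By \eqref{EQ_Phi}, up to an error $\mathrm{O}(\mu)$ the series $\phi$ involves only the monomials $\xi^{-h(e_l-\nu d)/e_l}$ with $l$ critical and $\nu\geq1$. Since $|\mu|<|\phi|$, the order of its pole is $h(e_l-\nu d)/e_l$ for some $l$ and $\nu$ with $e_l-\nu d>0$. But $e_l-\nu d$ divides $\Delta$ and $p\nmid h$, so this order is prime to $p$. This contradicts our assumption. \qed

\begin{thebibliography}{99}
\bibitem{BdS} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949), 200--221.
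\bibitem{SGA45} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.
\bibitem{WeilII} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.
\bibitem{SGA7} P. Deligne and N. M. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 II), Lecture Notes in Math. 340, Springer, 1973.
\bibitem{DL} J. Denef and F. Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. 106 (1991), 275--294.
\bibitem{FFK} A. Forey, J. Fres\'an and E. Kowalski, \emph{Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution}, arXiv:2109.11961.
\bibitem{GL} O. Gabber and F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. 83 (1996), 501--606.
\bibitem{GKM} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, Princeton, 1988.
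\bibitem{ESDE} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.
\bibitem{Betti} N. M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001), 29--44.
\bibitem{KatzG2} N. M. Katz, \emph{$G_2$ and hypergeometric sheaves}, Finite Fields Appl. 13 (2007), 175--223.
\bibitem{CE} N. M. Katz, \emph{Convolution and equidistribution: Sato--Tate theorems for finite-field Mellin transforms}, Ann. of Math. Studies 180, Princeton, 2012.
\bibitem{LS} B. Lawrence and W. Sawin, \emph{The Shafarevich conjecture for hypersurfaces in abelian varieties}, arXiv:2004.09046.
\bibitem{Liu} H. Liu, \emph{Normality of monodromy group in generic convolution group}, arXiv:2501.14052.
\bibitem{Z} B. Zurbuchen, \emph{Hypergeometric sheaves with tannakian monodromy group $G_2$}, arXiv:2404.12919.
\end{thebibliography}
\end{document}
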